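\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{Remark}{Remark}
\newtheorem{proposition}{Proposition}

\newcommand\R{\mathbb{R}}
\newcommand\HH{\mathbb{H}}
\newcommand\T{\mathbb{T}}
\newcommand\NN{\mathcal{N}}
\newcommand\rr{\mathbf{r}}
\newcommand\one{\mathbf{1}}
\newcommand\three{\mathbf{3}}
\newcommand\av[1]{\langle #1\rangle}
\newcommand\eps{\varepsilon}

\begin{document}
\title{Global Chebyshev Nets in Riemannian Geometry\\ of Dimension \(n\geq4\)}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that every smooth Riemannian metric on \(\R^n\), \(n\geq4\), carries a
global Chebyshev net, that is, a smooth diffeomorphism \(\phi:\R^n\to\R^n\) with
\[
|\partial_1\phi|=\cdots=|\partial_n\phi|=1 .
\]
In particular hyperbolic \(n\)-space has such a net, so the obstruction behind
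Hilbert's theorem on the hyperbolic plane disappears in these dimensions.
The net is built as a unit-speed flow of a hypersurface that preserves arclength
along its coordinate lines. We prove that, after a small ripple is added to the
hypersurface, a slower flow of this kind is an exact average of unit-speed ones.
The case \(n=3\) is left open.
\end{abstract}

\section{Introduction}
Coordinates whose lines are all parametrized by arclength go back to Chebyshev's
lecture of 1878 on the cutting of clothes; see \cite{Ghy11} for the history.
Hazzidakis \cite{Haz80} found that on a surface every coordinate rectangle of such
a net has total curvature less than \(2\pi\) in absolute value. The hyperbolic plane
therefore has no global Chebyshev net. The asymptotic lines of an isometric
immersion \(\HH^2\to\R^3\) would form one, and this gives Hilbert's theorem
\cite{Hil01}.

Moore \cite{Moo72} extended the last step to every dimension: an isometric immersion
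\(\HH^n\to\R^{2n-1}\) induces a global Chebyshev net on \(\HH^n\). He conjectured
that there is no such immersion. Partial results are in \cite{Xav85,Nik98,DOV20},
and a proof has been announced in \cite{Moo25}. Immersions into \(\R^{2n}\) do exist
\cite{Gui26}.

Moore's theorem raises the intrinsic question whether \(\HH^n\) carries a global
Chebyshev net at all. We know of no earlier answer for any \(n\geq3\). The general
existence theorems for global nets concern surfaces and assume a bound on the total
curvature, cf.\ \cite{SD95,BIM05}.

Here we answer the question for all \(n\geq4\), and for all metrics. By
Theorem~\ref{main}, every Riemannian manifold diffeomorphic to \(\R^n\) has a smooth
global Chebyshev net. Neither completeness nor any curvature condition is needed.
By Theorem~\ref{approx}, smooth Chebyshev nets are moreover uniformly dense among
the embeddings of a box whose coordinate lines have speed at most one.

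This resembles the theorem of Nash and Kuiper \cite{Nas54,Kui55}, and we use their
corrugations, as developed by Gromov \cite{Gro86}. But our system has \(n\) equations
for \(n\) unknowns, and we need smooth solutions. So the corrugations must stop after
finitely many steps, and each must preserve exactly the equations already solved.

Our first ingredient is to view the net as a moving hypersurface. The velocity has to
preserve arclength along \(n-1\) families of curves, which is a Goursat problem.
As with relaxed controls \cite{War72}, a slower motion can be imitated at unit speed
if its velocity is a mean of unit solutions. When one of the \(n-1\) conditions is
dropped, such a representation is easy to find.

The second ingredient is a ripple in the direction \(x_1\), with small slope and large
curvature. A small modulation of the normal velocity, in resonance with the ripple,
restores the dropped condition.

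The third ingredient lets us make this modulation at unit speed. It consists of
correlated waves that travel in two further directions, \(x_2\) and \(x_3\). Together
with the direction of motion, this accounts for the four dimensions.

In section~\ref{flows} we set up the equations. Section~\ref{slices} solves all of
them but one. In section~\ref{means} we study means of unit solutions, and in
section~\ref{last} we use them to solve the last equation. Section~\ref{global} passes
from boxes to the whole space. The analytic proofs are collected in
Appendices~\ref{appA} and~\ref{appB}.

\section{Arclength-preserving flows}\label{flows}
Let \(g\) be a smooth Riemannian metric on \(\R^n\). A {\em box} is a product of
compact intervals. A smooth map \(\phi\) of an \(n\)-dimensional box into \(\R^n\) is
{\em regular} if it is an immersion, {\em short} if \(|\partial_i\phi|\leq1\) for all
\(i\), and {\em Chebyshev} if \(|\partial_i\phi|=1\) for all \(i\). Lengths refer to \(g\).

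For a multi-index \(\rr\), let \(C^{\rr}\) be the Banach algebra of functions on a box
with continuous derivatives \(\partial^\alpha\) for \(\alpha\leq\rr\) componentwise.
We write \(\mathbf{k}=(k,\ldots,k)\). Let \(I_j\) be integration in \(x_j\) from the
lower face of the box, and \(I_A=\prod_{j\in A}I_j\). A {\em Volterra equation} is an
equation
\begin{equation}\label{volt}
u=G\bigl(x,(I_AH_A(x,u))_{A\neq\emptyset}\bigr),
\end{equation}
where \(G\) and the \(H_A\) are \(C^\rr\) in \(x\) and smooth in the other arguments.
We allow everything to depend on \(\theta\in\T=\R/\mathbb{Z}\), and the \(H_A\) to
depend on smooth functionals of \(u(x,\cdot)\in C^0(\T)\), such as the mean \(\av{u}\).
The next three lemmas are proved in Appendix~\ref{appA}.

\begin{lemma}\label{Lvolt}
(a) If \(u^0\) satisfies (\ref{volt}) up to an error of \(C^\rr\)-norm
\(\delta\leq\delta_0\), then there is a solution within \(C\delta\) of \(u^0\) in
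\(C^\rr\). The constants depend only on the box, on \(\|u^0\|_\rr\), and on bounds for
derivatives of \(G,H_A\), of order at most \(\rr\) in \(x\), in a fixed neighbourhood
of their arguments. Solutions depend continuously or smoothly on parameters if the
equation does. Linear equations are always solvable.

(b) Continuous solutions are unique, also on each sub-box containing the lower
corner. They lie in \(C^\rr\), and are smooth if the equation is.
\end{lemma}

In the next lemma the \(F_j[p]\) are smooth expressions of the kind allowed for
\(H_A\). The {\em data} of \(p=(p_j)\) are the restrictions of each \(p_j\) to the lower
\(x_j\)-face.

\begin{lemma}\label{Ltwo}
Let \(R\) be a set of indices, and let \(p^0(x,\theta)\) be a smooth solution of
\begin{equation}\label{limit}
\partial_jp_j=F_j[p]\quad(j\notin R),\qquad
\partial_\theta p_j=0,\quad \partial_jp_j=\av{F_j[p]}\quad(j\in R).
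\end{equation}
Fix \(k\). For all large real \(N\) there are smooth solutions \(p^N\) of
\begin{equation}\label{fast}
\partial_jp_j=F_j[p]\quad(j\notin R),\qquad
(\partial_j+N\partial_\theta)p_j=F_j[p]\quad(j\in R)
\end{equation}
that converge to \(p^0\) in \(C^k\) and whose data have the same means as those of
\(p^0\). They depend continuously on \(N\), and continuously or smoothly on parameters
in a compact set. For fixed \(N\), Lemma~\ref{Lvolt} holds for (\ref{fast}).
\end{lemma}

\begin{lemma}\label{Lspeed}
Let \(\rr\geq\one\), and let \(\phi^0\) be a smooth map with \(\|\phi^0\|_\rr\leq M\)
and \(|\det D\phi^0|\geq1/M\). Let \(\sigma_i\) be smooth functions with
\[
\delta=\sum_i\bigl\|\sigma_i-|\partial_i\phi^0|^2\bigr\|_{\rr-e_i}\leq\delta_0(M).
\]
Then there is a smooth regular \(\phi\) with \(|\partial_i\phi|^2=\sigma_i\) and
\(\|\phi-\phi^0\|_\rr\leq C(M)\delta\). If \(|\partial_i\phi^0|^2=\sigma_i\) for all
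\(i\) on a part \(\{x_k\leq c\}\) of the box, then \(\phi=\phi^0\) there.
\end{lemma}

When we prescribe only some of the speeds, we put \(\sigma_i=|\partial_i\phi^0|^2\)
for the others.

Put \(m=n-1\). A {\em hypersurface} is a smooth immersion \(h:P\to\R^n\) of an
\(m\)-dimensional box, with a unit normal \(\nu\). For the slices \(\phi(\cdot,t)\) of a
regular map we take \(\nu\) on the side of \(\partial_t\phi\). We describe a vector
field \(V\) along \(h\) by its components
\[
p_j=g(V,\partial_jh),\qquad q=g(V,\nu).
\]
It preserves arclength along the \(x_j\)-lines to first order if
\(g(\nabla_jV,\partial_jh)=0\), that is, if
\begin{equation}\label{adm}
\partial_jp_j=L_j(V),\qquad L_j(V)=L_j(p,q)=g(V,\nabla_j\partial_jh).
\end{equation}
This is the usual condition for arclength-preserving curve flows, cf.\
\cite{LP91,SW03}. For \(J\subset\{1,\ldots,m\}\) we call \(V\) {\em \(J\)-admissible} if
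(\ref{adm}) holds for \(j\in J\), and {\em admissible} if it holds for all \(j\).

A {\em unit field} will always mean a field with \(|V|=1\) and \(q>0\). Thus
\[
q=\NN(p)=\Bigl(1-\sum\gamma^{jl}p_jp_l\Bigr)^{1/2},
\]
where \((\gamma^{jl})\) is the inverse of the induced metric. For a \(J\)-admissible
unit field, (\ref{adm}) is a Volterra equation. Such a field is determined by its data
for \(j\in J\) and its components \(p_j\), \(j\notin J\).

We write \(\|\cdot\|_{J,r}\) for the \(C^\rr\)-norm with \(r_j=r\) for \(j\in J\) and
\(r_j=0\) otherwise. In this norm, fields along different hypersurfaces are compared
through their components. Hypersurfaces are compared through the coefficients
\(\gamma^{jl}\) and \(L_j\), \(j\in J\). Note that the \(L_j\) with \(j\notin J\) are not
involved.

\begin{lemma}\label{Lcorr}
Let \(h_t\), \(a\leq t\leq b\), be a continuous family of hypersurfaces with
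\(|\partial_jh_a|=1\) for \(j\in J\). Let \(V^\ell:P\times[a,b]\to\R^n\) be smooth and
put \(\phi^\ell=h_a+\int_a^tV^\ell\). Assume the following in \(C^\one(P)\), uniformly in
\(t\): the \(V^\ell\) are bounded, \(\phi^\ell\to h_t\), and \(V^\ell\) differs by \(o(1)\)
from a \(J\)-admissible unit field along \(h_t\) with \(q\geq q_0>0\).

Then there are smooth regular maps \(\phi^\ell+o(1)\), in \(C^\one(P\times[a,b])\), with
unit speed in the directions \(t\) and \(x_j\), \(j\in J\). They equal \(\phi^\ell\) on any
part \(\{x_k\leq c\}\) or \(\{t\leq c\}\) where \(\phi^\ell\) already has these speeds.
\end{lemma}
\begin{proof}
The \(\phi^\ell\) are bounded in \(C^\one\), their Jacobians stay away from zero, and
\(|\partial_t\phi^\ell|^2\to1\) in \(C^\one(P)\) uniformly in \(t\). For \(j\in J\),
\[
\partial_t|\partial_j\phi^\ell|^2=2g(\nabla_jV^\ell,\partial_j\phi^\ell)
\]
is a smooth function of \(\phi^\ell,\partial_j\phi^\ell,V^\ell,\partial_jV^\ell\).
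It tends to zero in \(C^{\one-e_j}(P)\), uniformly in \(t\). Apply Lemma~\ref{Lspeed}
with \(\rr=\one\).
\end{proof}

\section{Chebyshev hypersurfaces}\label{slices}
We begin with the case in which at least one of the conditions (\ref{adm}) is absent.

\begin{lemma}\label{Lloop}
Let \(J\neq\{1,\ldots,m\}\). Let \(W=(p^W,q^W)\) be a smooth \(J\)-admissible field with
\(q^W>0\) and \(1-|W|^2=d^2D\). Here \(D>0\) and \(d\geq0\) are smooth, and \(d\) does not
depend on the \(x_j\), \(j\in J\). Then \(W\) is the mean of a smooth loop of
\(J\)-admissible unit fields, all equal to \(W\) where \(d=0\).

The loop depends continuously or smoothly on compact parameters. If \(d>0\), it can be
continued continuously along any small smooth \(J\)-admissible deformation of \(W\).
\end{lemma}
\begin{proof}
Choose \(k\notin J\). The line \(p^W+se_k\) meets the closed ellipsoid on which \(\NN\)
is defined in a segment \(-\alpha\leq s\leq\beta\), with \(\alpha,\beta>0\) smooth. Take
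the function on \(\T\) that equals \(\beta\) on \([0,\alpha/(\alpha+\beta)]\) and
\(-\alpha\) elsewhere, and mollify it slightly in \(\theta\). We get a smooth
\(S(x,\theta)\) with
\begin{equation}\label{S}
\av{S}=0,\qquad \av{\NN(p^W+Se_k)}<q^W .
\end{equation}
By Taylor's formula,
\[
\NN(p^W+d\,\xi)=q^W+d\,\NN'\xi+d^2\bigl(D_1-Q(\xi)\bigr),\qquad
D_1=\frac{D}{\NN(p^W)+q^W},
\]
where \(\NN'=\NN'(p^W)\). The function \(Q\) is smooth also at \(d=0\), has positive
definite Hessian, and has its minimum \(0\) at \(\xi=0\).

We look for \(p=p^W+d\,\xi\), with \(\xi_k=AS\), with unknown \(\xi_j\) for \(j\in J\), and
with the other \(\xi_j\) zero. We determine \(A\) from
\begin{equation}\label{A}
\av{Q(\xi)}=D_1 .
\end{equation}
If \(\xi_J=0\), the left side starts at \(0\) and has positive derivative for \(A>0\).
It passes \(D_1\) while \(dA<1\): this follows from (\ref{S}) if \(d>0\), and from
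quadratic growth if \(d=0\). So (\ref{A}) defines \(A\) as a smooth function of \(x\) and
of small \(\xi_J(x,\cdot)\in C^0(\T)\).

Now consider
\[
(\partial_j+N\partial_\theta)\xi_j=L_j\bigl(\xi,\ \NN'\xi+d(D_1-Q(\xi))\bigr),
\qquad j\in J .
\]
For \(\xi_J=0\) the right side has mean zero. Lemma~\ref{Ltwo}, with \(R=J\), gives a
small smooth solution whose data have mean zero. By (\ref{A}), the means \(\av{\xi_j}\)
solve a homogeneous linear system, so they vanish. Hence the unit fields with
components
\[
p^W(x)+d\,\xi\Bigl(x,\theta+N\sum_{j\in J}x_j\Bigr)
\]
are \(J\)-admissible and have mean \(W\). The last assertions follow from those of
Lemma~\ref{Ltwo}.
\end{proof}

From here through section~\ref{last}, \(\psi\) is a smooth regular short map of
\(P\times[a,b]\) that is Chebyshev for \(t\leq t_1\), and \(a<t_0<t_1<b\). The field
\(V_0=\partial_t\psi(\cdot,t_0)\) is then an admissible unit field.

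\begin{proposition}\label{Pslices}
On \(P\times[t_0,b]\), the map \(\psi\) is a uniform limit of smooth regular maps \(h\)
such that
\[
|\partial_1h|=\cdots=|\partial_mh|=1,\qquad |\partial_th|<1,
\]
and such that \(h=\psi\) and \(\partial_th=\lambda V_0\) at \(t=t_0\), with a constant
\(0<\lambda<1\).
\end{proposition}
\begin{proof}
Assume \(0\in P\). Choose \(t_0<c_m<\cdots<c_1<t_1\), and smooth functions \(d_i(t)\) that
vanish for \(t\leq c_i\) and are positive afterwards. Start from
\[
h(x,t)=\psi\bigl((1-\eta d_1^2)x_1,\ldots,(1-\eta d_m^2)x_m,\ t_0+\lambda(t-t_0)\bigr),
\]
with \(\lambda\) close to \(1\) and then \(\eta>0\) small. This map is regular,
\(|\partial_th|<1\), and \(1-|\partial_ih|^2=d_i^2D_i\) with \(D_i>0\) smooth.

Suppose that the speeds in the directions \(J=\{1,\ldots,i-1\}\) are already \(1\). Then
\(\partial_ih\) is \(J\)-admissible along the hypersurfaces \(x_i=\mathrm{const}\).
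Lemma~\ref{Lloop} gives a loop \(V(x,t,\theta)\) with mean \(\partial_ih\). Apply
Lemma~\ref{Lcorr} to \(V(x,t,\ell x_i)\), with \(x_i\) in the role of time.

The new map has unit speed in the first \(i\) directions and is unchanged for
\(t\leq c_i\). It is uniformly close to the old one, and so are its first derivatives
in all directions but \(x_i\). For \(t\geq c_i\) the remaining speeds were strictly less
than \(1\), so they stay so, and their defects keep the required form. After \(m\) steps
we are done.
\end{proof}

\section{Means of unit fields}\label{means}
From now on \(n\geq4\), so that \(m\geq3\). The next result provides open sets of fields
that are exact means of unit fields. It is proved in Appendix~\ref{appB}.

\begin{proposition}\label{Popen}
Let \(\{2,3\}\subset J\), \(k\geq1\) and \(\eta>0\). Let \(V\) be a smooth \(J\)-admissible
unit field along \(h\), and let \(P'\) be \(P\) with a thin layer along the lower
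\(x_3\)-face removed. Then there are \(\eps>0\) and a smooth \(J\)-admissible field \(Z\),
with \(p_j^Z=0\) for \(j\notin J\), such that the following holds.

Let \(h'\) be \(\eps\)-close to \(h\), and let the smooth field \(W\) along \(h'\) be
\(\eps\)-close to \(V+Z\), both in \(\|\cdot\|_{J,k+2}\). Then on \(P'\) the field \(W\) is
the mean of a continuous family of unit fields \(U_\omega\in C^{\mathbf{k}}\), uniformly
\(\eta\)-close to \(V\), such that \(U_\omega-W\) is \(J\)-admissible and has \(p_j=0\) for
\(j\notin J\).

The index \(\omega\) runs through a fixed finite union of intervals with a fixed
probability measure, and the family depends continuously on \((h',W)\in C^\infty\). If
\(h\) and \(V\) depend continuously on a compact parameter, then so do \(Z\) and
\(U_\omega\), with a common \(\eps\).
\end{proposition}

We shall use this first with \(J=\{2,\ldots,m\}\). Then \(\eps\) does not depend on the
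curvature of the \(x_1\)-lines of \(h'\). The price is that the \(U_\omega\) need not
satisfy (\ref{adm}) for \(j=1\). We repair this by running through the family rapidly
as \(x_1\) increases.

\begin{lemma}\label{Lrel}
Let \(J=\{2,\ldots,m\}\). Let the smooth admissible field \(W\) be the mean of a
continuous family of \(J\)-admissible unit fields \(U_\omega\in C^\three\), all with
\(p_1=p_1^W\), indexed by a compact metric space \(\Omega\). Assume that for each
probability measure \(\pi\) on \(\Omega\), the \(\pi\)-mean of their data, together with
\(p_1^W\), defines a \(J\)-admissible unit field \(U_\pi\).

Then \(W\) is a \(C^\three\)-limit of means of smooth loops of admissible unit fields.
These loops can be taken uniformly close to the set of the \(U_\pi\), and continuous in
compact parameters.

Moreover, one such loop can be fixed with the following property. For every continuous
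deformation \((W^\tau,U^\tau_\omega)\) of \((W,U_\omega)\) satisfying the hypotheses, and
all small \(\tau\), the approximating loops for \(W^\tau\) can be joined to the fixed
loop through loops of admissible unit fields, continuously in the parameters.
\end{lemma}
\begin{proof}
By Lemma~\ref{Lvolt}, the \(U_\pi\) form a compact subset of \(C^\three\). Consider smooth
loops \(\pi(\theta)\) of measures supported in a finite set. Call such a loop
{\em \(\gamma\)-good} if \(\|\av{U_{\pi(\theta)}}-W\|_\three<\gamma\). Good loops exist
for every \(\gamma>0\): stay at suitable Dirac measures for suitable times, and move
quickly between them. One loop serves for a whole compact set of parameters.

For a \(\gamma\)-good loop, \(U_{\pi(\theta)}\) satisfies the integrated form of
(\ref{limit}), with \(R=\{1\}\) and \(F_j[p]=L_j(p,\NN(p))\), up to \(O(\gamma)\) in
\(C^\three\), uniformly in \(\theta\). Smooth the data in \(x\), with error at most
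\(\gamma\). Lemma~\ref{Lvolt} gives a smooth exact solution within \(O(\gamma)\). The
constants do not depend on the loop, since no \(\theta\)-derivatives are used.
Lemma~\ref{Ltwo} then gives admissible unit fields \(p^N(x,\theta+Nx_1)\). The shift by
\(Nx_1\) does not change their mean, which is therefore \(W+O(\gamma)+o(1)\) in
\(C^\three\).

For the last assertion fix \(\gamma\) so small that this construction works for all
\(4\gamma\)-good loops. Fix a \(\gamma\)-good loop, and a value \(N_1\) beyond which
Lemma~\ref{Ltwo} applies to it. For small \(\tau\), this loop and any loop that is
\(\gamma\)-good for \(W^\tau\) are both \(2\gamma\)-good for all \(W^{\tau'}\),
\(0\leq\tau'\leq\tau\). Run through the first on a variable fraction of \(\T\) and through
the second on the rest, and mollify in \(\theta\). This joins them through
\(3\gamma\)-good loops. Interpolate \(\tau'\) and the smoothing of the data as well. Every
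large \(N_2\) works along the whole homotopy. So we first raise \(N\) from \(N_1\) to
\(N_2\), and then follow the homotopy.
\end{proof}

\section{The last direction}\label{last}
\begin{theorem}\label{slab}
Let \(n\geq4\), and let \(\psi\) be a smooth regular short map of \(P\times[a,b]\) that is
Chebyshev for \(t\leq t_1\). Let \(a<t_0<t_1<b\), and let \(P_0\) be a box in the interior
of \(P\). Then on \(P_0\times[a,b]\) the map \(\psi\) is a uniform limit of smooth regular
Chebyshev maps that equal \(\psi\) for \(t\leq t_0\).
\end{theorem}
\begin{proof}
Take \(h\) from Proposition~\ref{Pslices}, and put \(h_t=h(\cdot,t)\). The field
\(W_t=\partial_th\) is admissible along \(h_t\). Let \(J=\{2,\ldots,m\}\). Unless stated
otherwise, closeness refers to \(\|\cdot\|_{J,5}\). Choose boxes
\(P\supset P'\supset P''\supset P_0\) by removing two thin layers along the lower
\(x_3\)-face.

\medskip\noindent{\em Step 1: a family of \(J\)-admissible fields.}
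For \(t_0-1\leq s\leq t_0\) put \(h_s=h_{t_0}\) and \(W_s=(1-d(s)^2)^{1/2}V_0\), where
\(d\) increases linearly from \(0\) to \((1-\lambda^2)^{1/2}\). Lemma~\ref{Lloop} gives
\(J\)-admissible unit fields \(V_\sigma\) along \(h_s\), indexed by
\[
\sigma=(s,\theta)\in\Sigma=[t_0-1,b]\times\T,
\]
with \(\av{V_{s,\theta}}=W_s\). At \(\sigma_0=(t_0-1,0)\) we have \(V_{\sigma_0}=V_0\).

By Lemma~\ref{Lvolt} on \(P'\), with \(\rr=0\), there are \(C\) and a small \(\eta\) with
two properties in the uniform norm.
\begin{enumerate}
\item[(i)] Coefficients, data and a component \(p_1\) within \(\eta\) of those of
\(V_\sigma\) define a \(J\)-admissible unit field within \(C\eta\) of \(V_\sigma\).
\item[(ii)] Data within \(2C\eta\) of those of \(V_0\) define an admissible unit field
along \(h_{t_0}\).
\end{enumerate}
Proposition~\ref{Popen}, with \(k=3\), gives fields \(Z_\sigma\) and \(\eps\leq\eta\).

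For small \(\kappa\in(0,1)\) there is a continuous family of smooth \(J\)-admissible unit
fields \(V'_\sigma\), within \(\eps/2\) of \(V_\sigma\), such that
\(Y_\sigma=V'_\sigma+\kappa Z_\sigma\) has \(q>0\) and
\begin{equation}\label{Y}
\av{Y_{s,\theta}}=W_s\quad(s\geq t_0),\qquad Y_{\sigma_0}\mbox{ is admissible.}
\end{equation}
Indeed, for \(s\geq t_0\) we continue the loops of Lemma~\ref{Lloop} to the field
\(W_s-\kappa\av{Z_{s,\theta}}\). At \(\sigma_0\) we solve the equations for an admissible
unit field near \(V_0\), with the term \(\kappa L_1(Z_{\sigma_0})\) added to the right side
of the first equation. The resulting small changes of \(p_1\) and of the data extend
continuously to the rest of \(\Sigma\), where they determine \(V'_\sigma\). We fix
\(\kappa\).

There is now an \(\eps_1>0\) with the following property.
\begin{enumerate}
\item[(\(*\))] Let \(h'\) be \(\eps_1\)-close to \(h_s\). Let \(Y\) be a smooth field along
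\(h'\) that is \(\eps_1\)-close to \(Y_\sigma\) and admissible on \(P'\). Then \(Y\) satisfies
the hypotheses of Lemma~\ref{Lrel} on \(P'\), continuously in \((\sigma,h',Y)\), and all
\(U_\pi\) are uniformly \(C\eta\)-close to \(V_\sigma\).
\end{enumerate}
To see this, let \(V''\) be the \(J\)-admissible unit field along \(h'\) with
\(p_1=p_1^Y\) and the data of \(V'_\sigma\). Write
\[
Y=(1-\kappa)V''+\kappa W',\qquad W'=V''+\kappa^{-1}(Y-V'').
\]
For small \(\eps_1\), the field \(W'\) is close to \(V'_\sigma+Z_\sigma\), hence within
\(\eps\) of \(V_\sigma+Z_\sigma\). Its first component is \(p_1^Y\). Apply
Proposition~\ref{Popen} to \(W'\), add \(V''\) to the family with weight \(1-\kappa\), and
use (i).

\medskip\noindent{\em Step 2: the ripple.}
Let \(f_\sigma=\partial_1p_1^{Y_\sigma}-L_1(Y_\sigma)\) be the defect in the first
equation. Define \(J\)-admissible fields \(X_s\) and \(E_\sigma\) along \(h_s\), both with
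\(p_1=0\) and zero data, by
\[
q^{X_s}=1,\qquad g(E_\sigma,X_s)=-2f_\sigma .
\]
The second condition expresses the \(q\)-component of \(E_\sigma\) through its
\(p\)-components, so both are linear Volterra problems. By (\ref{Y}) we have
\(E_{\sigma_0}=0\), and \(\av{E_{s,\theta}}=0\) for \(s\geq t_0\). Fix \(K\) so large that
\(\|E_\sigma\|_{J,5}<K\eps_1/2\) for all \(\sigma\). We shall next choose \(\delta\) small
and then \(N\) large. The constants in \(O(\delta)\) may depend on \(K\), and \(o(1)\) refers
to \(N\to\infty\) with \(\delta\) fixed.

We first make the hypersurface start with velocity close to \(Y_{\sigma_0}\). Let
\(\rho:[t_0,b]\to[0,1]\) be smooth, equal to \(1\) up to \(t_0+\delta\) and to \(0\) from
\(t_0+2\delta\) on. The map
\[
h+(Y_{\sigma_0}-W_{t_0})\int_{t_0}^t\rho
\]
is bounded in \(C^\rr\) for \(\rr=(7,\ldots,7,1)\), and its Jacobian stays away from zero.
Since \(Y_{\sigma_0}-W_{t_0}\) is admissible along \(h_{t_0}\), its squared speeds in the
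directions \(j\leq m\) are \(1+O(\delta)\) in \(C^{\rr-e_j}\). Lemma~\ref{Lspeed} corrects
these speeds to \(1\). The result \(h^\delta\) satisfies, in \(C^{\mathbf{7}}(P)\),
\begin{equation}\label{hdelta}
h^\delta_t=h_t+O(\delta),\qquad
\partial_th^\delta=\rho Y_{\sigma_0}+(1-\rho)W_t+O(\delta).
\end{equation}

Define \(X^\delta_t\) along \(h^\delta_t\) in the same way as \(X_t\). Let
\(\chi:[t_0,b]\to[0,1]\) be smooth, equal to \(0\) near \(t_0\) and to \(1\) from
\(t_0+\delta\) on. Consider
\[
h^\delta+KN^{-2}\chi(t)\cos(Nx_1)\,X^\delta .
\]
As \(N\to\infty\), this map is bounded in \(C^\rr\) for \(\rr=(2,7,\ldots,7,1)\). Its
squared \(x_1\)-speed is \(1+O(N^{-2})\), because \(X^\delta\) is orthogonal to
\(\partial_1h^\delta\). Its squared \(x_j\)-speeds, \(j\in J\), are \(1+O(N^{-4})\), because
\(X^\delta\) is \(J\)-admissible. Each \(x_1\)-derivative costs a factor \(N\), and the other
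derivatives cost nothing. So the errors are \(o(1)\) in \(C^{\rr-e_j}\), and
Lemma~\ref{Lspeed} removes them.

We obtain a smooth regular map \(\tilde h\) with unit speeds for \(j\leq m\) and
\(\tilde h_{t_0}=h_{t_0}\). Its slices are within \(O(\delta)+o(1)\) of \(h_t\), whereas
\begin{equation}\label{L1}
\tilde L_1=L_1-K\chi\cos(Nx_1)\,g(\cdot,X_t)+O(\delta)+o(1).
\end{equation}

At time \(t\) we use the following path-connected set of indices:
\[
\Sigma_t=\left\{\begin{array}{ll}
\{\sigma_0\},& t_0\leq t<t_0+\delta,\\
{[t_0-1,t_0+2\delta]\times\T},& t_0+\delta\leq t\leq t_0+2\delta,\\
\{t\}\times\T,& t_0+2\delta<t\leq b .
\end{array}\right.
\]
For \(\sigma\in\Sigma_t\) we have \(h_s=h_t+O(\delta)\). We claim that the components of
\[
\hat Y_\sigma=Y_\sigma+K^{-1}\cos(Nx_1)\,E_\sigma
\]
satisfy the integrated form of (\ref{adm}) along \(\tilde h_t\), for all \(j\), up to
\(O(\delta)+o(1)\). This is clear for \(j\in J\). For \(j=1\) and \(\chi=1\), (\ref{L1}) gives
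\[
\tilde L_1(\hat Y_\sigma)=L_1(Y_\sigma)+2f_\sigma\cos^2(Nx_1)
+\cos(Nx_1)\,w+O(\delta)+o(1),
\]
with \(w\) smooth and independent of \(N\). Under \(I_1\) the oscillating terms contribute
\(o(1)\), and what remains is \(L_1(Y_\sigma)+f_\sigma=\partial_1p_1^{Y_\sigma}\). Where
\(\chi\neq1\) we have \(f_\sigma=0\) and \(E_\sigma=0\), and the same argument applies.

The coefficients of this linear system are bounded in \(\|\cdot\|_{J,5}\) in terms of
\(K\). By Lemma~\ref{Lvolt}, the admissible field \(\tilde Y_{t,\sigma}\) along
\(\tilde h_t\) with the same \(q\) and the same data as \(\hat Y_\sigma\) equals
\(\hat Y_\sigma+O(\delta)+o(1)\).

Let \(\pi_t\) be the probability measure on \(\Sigma_t\) that gives mass \(\rho(t)\) to
\(\sigma_0\) and spreads the rest uniformly over \(\{t\}\times\T\). By (\ref{Y}) and
(\ref{hdelta}), the admissible field
\(\partial_t\tilde h-\int\tilde Y_{t,\sigma}\,d\pi_t\) is \(O(\delta)+o(1)\). Add it to
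every \(\tilde Y_{t,\sigma}\). For small \(\delta\) and large \(N\), all the
\(\tilde Y_{t,\sigma}\) satisfy the assumptions of (\(*\)) with strict inequalities, and
\begin{equation}\label{mean}
\partial_t\tilde h=\int\tilde Y_{t,\sigma}\,d\pi_t(\sigma).
\end{equation}
We fix \(\delta\) and \(N\).

\medskip\noindent{\em Step 3: exact means.}
Apply Lemma~\ref{Lrel} to \(\tilde Y=\tilde Y_{t,\sigma}\) on \(P'\), and let
\(V^*=V^*_{t,\sigma}\) be the member \(\theta=0\) of the fixed loop. This is a smooth
admissible unit field, which we may take uniformly \(2C\eta\)-close to \(V_\sigma\). Apply
Proposition~\ref{Popen} to \(V^*\), now with all indices \(1,\ldots,m\), with \(k=1\), and
with the boxes \(P'\supset P''\). We take its \(\eta\) so small that the resulting unit
fields can be joined to \(V^*\) by interpolating their data. We get \(Z^*\) and \(\eps^*\).

Extend \(V^*+Z^*\) smoothly to \(P\) and put
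\[
Y^\tau=\frac{\tilde Y-\tau(V^*+Z^*)}{1-\tau}.
\]
For a small fixed \(\tau>0\), (\(*\)) still applies. Lemma~\ref{Lrel} gives a loop of
admissible unit fields, joined to \(V^*\), whose mean is \(Y^\tau+e\) with
\(\|e\|_\three<\tau\eps^*\). Then
\[
\tilde Y=(1-\tau)(Y^\tau+e)+\tau\Bigl(V^*+Z^*-\frac{1-\tau}{\tau}\,e\Bigr).
\]
The last bracket is admissible and within \(\eps^*\) of \(V^*+Z^*\). By
Proposition~\ref{Popen} it is, on \(P''\), an exact mean of admissible unit fields. So the
same holds for \(\tilde Y\), and by (\ref{mean}) for \(\partial_t\tilde h\).

\medskip\noindent{\em Step 4: the flow.}
Together with the connecting paths, we now have a compact family of admissible unit
fields along the \(\tilde h_t\), continuous in \(C^\one(P'')\). On each of the three time
intervals it is indexed by a fixed compact path-connected space, and the index spaces
of consecutive intervals overlap at the common endpoint. The field
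\(\partial_t\tilde h\) is the mean of the family for a measure that depends weakly
continuously on \(t\). By (ii), a path of admissible unit fields along \(h_{t_0}\) joins
\(V_0\) to \(V^*_{t_0,\sigma_0}\).

Define \(V^\ell=\partial_t\psi\) for \(t\leq t_0\). Just after \(t_0\), run quickly through
this path. Then divide the remaining time into short intervals. On each of them
approximate the measure by finitely many atoms, stay at these atoms for times
proportional to their masses, and spend a negligible fraction of the time moving
between them. Finally smooth the result, without changing it for \(t\leq t_0\).

As the approximations are refined, the hypotheses of Lemma~\ref{Lcorr} hold, with all
indices \(1,\ldots,m\), for the family given by \(\psi\) before \(t_0\) and by \(\tilde h\)
afterwards. The lemma yields the required Chebyshev maps.
\end{proof}

\section{Global nets}\label{global}
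We shall use a standard consequence of degree theory. Let a regular map \(\phi\) of a
box be uniformly close to an embedding \(\psi\). Its Jacobian has constant sign, and its
degree is \(\pm1\) over any given compact subset of the interior of the image of
\(\psi\). So \(\phi\) takes each value in this subset exactly once. In particular \(\phi\)
is an embedding on a slightly smaller box.

\begin{theorem}\label{approx}
Let \(n\geq4\), let \(\psi\) be a smooth short embedding of a box, and let \(Q_1\) be a box
in its interior. Let \(Q\) be empty, or a box in the interior of \(Q_1\) near which
\(\psi\) is Chebyshev. Then on \(Q_1\) the map \(\psi\) is a uniform limit of smooth
Chebyshev embeddings that equal \(\psi\) on \(Q\).
\end{theorem}
\begin{proof}
We remove the \(2n\) inequalities that define \(Q\) one at a time, shrinking the domain
slightly at each step. Suppose that the short embedding \(\psi\) is Chebyshev near
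\(B=B'\cap\{x_n\leq c\}\), where \(B'\) is the part of the domain cut out by the remaining
inequalities. Let \(\zeta(x_n)\in[0,1]\) be smooth, equal to \(1\) for \(x_n\leq c+\eps\)
and to \(0\) for \(x_n\geq c+2\eps\). On the image of \(\psi\) put
\[
\tilde g=g+\psi_*\Bigl(\zeta\sum_j(1-|\partial_j\psi|_g^2)\,dx_j^2\Bigr),
\]
and extend \(\tilde g\) to a metric on \(\R^n\). Then \(\tilde g\geq g\) on that image, and
\(\tilde g=g\) near \(\psi(B')\) if \(\eps\) is small. For \(\tilde g\), the map \(\psi\) is
short, and it is Chebyshev where \(x_n\leq c+\eps\).

Theorem~\ref{slab} gives, on a slightly smaller box, a nearby embedding that is
Chebyshev for \(\tilde g\) and equals \(\psi\) on \(B\). For \(g\) it is short, and it is
Chebyshev near \(B'\). The other inequalities are removed in the same way, after
permuting or reflecting the coordinates.

If \(Q\) is empty, one step suffices. Take \(\zeta=1\) near the lower \(x_n\)-face of the
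domain and \(\zeta=0\) near \(Q_1\).
\end{proof}

\begin{lemma}\label{Lext}
Let \(\phi\) be a smooth Chebyshev embedding of a neighbourhood of a box \(Q\), and let
\(F\subset\R^n\) be compact. Then there is a smooth short embedding of an arbitrarily
large box that equals \(\phi\) near \(Q\) and has \(F\) in the interior of its image.
\end{lemma}
\begin{proof}
Let \(Q=\prod[-l_j,l_j]\), and let \(Q^+\) be the box with \(l_j+3\eps\) in place of \(l_j\),
for small \(\eps\). A smooth embedding of a closed \(n\)-disc into \(\R^n\) extends to a
diffeomorphism of \(\R^n\) \cite{Pal60}. So some diffeomorphism \(\Phi\) equals \(\phi\) on
\(Q^+\). Choose a cube \([-R,R]^n\) with \(Q^+\) and \(\Phi^{-1}(F)\) in its interior. Let
\(M\geq1\) bound all \(|\partial_j\Phi|\) on this cube.

By cutting off a linear flow we get diffeomorphisms \(\gamma_{j,u}\) of \([-R,R]\),
\(0\leq u\leq1\), such that
\[
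\gamma_{j,0}=\mathrm{id},\qquad |\gamma_{j,u}(x)|\leq|x|,\qquad
\gamma_{j,u}(x)=M^{-u}x\quad\mbox{for }|x|\leq l_j+\eps .
\]
Let \(u_i(x_i)\in[0,1]\) be smooth, equal to \(0\) for \(|x_i|\leq l_i+2\eps\) and to \(1\)
for \(|x_i|\geq l_i+3\eps\). Let \(G_i\) be the diffeomorphism of the cube that replaces
each \(x_j\), \(j\neq i\), by \(\gamma_{j,u_i(x_i)}(x_j)\). Then
\(G=G_n\circ\cdots\circ G_1\) is the identity near \(Q\).

Suppose that \(|x_j|\leq l_j+\eps\). The \(j\)-th coordinate stays in this range at every
step, so \(\partial_jG=c\,e_j\) with \(0<c\leq1\). If \(G(x)\notin Q^+\), then some
coordinate \(i\neq j\) had absolute value greater than \(l_i+3\eps\) when \(G_i\) was
applied, and so \(c\leq1/M\). In both cases \(|\partial_j(\Phi\circ G)|\leq1\).

Finally substitute \(x_j=r_j(y_j)\), where \(r_j\) is a diffeomorphism from a long interval
onto \([-R,R]\). We take \(r_j\) to be the identity near \([-l_j,l_j]\), with
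\(0<r_j'\leq1\) everywhere and \(r_j'\) very small where \(|r_j|\geq l_j+\eps\). The result
is short.
\end{proof}

\begin{theorem}\label{main}
Let \(n\geq4\), and let \(g\) be any smooth Riemannian metric on \(\R^n\). Then there is a
smooth diffeomorphism \(\phi:\R^n\to\R^n\) with \(|\partial_i\phi|_g=1\) for
\(i=1,\ldots,n\).
\end{theorem}
\begin{proof}
Theorem~\ref{approx}, applied to a small homothety, gives a Chebyshev embedding
\(\phi_0\) near a box \(Q_0\). Suppose that \(\phi_k\) is a Chebyshev embedding near
\(Q_k\). Extend it by Lemma~\ref{Lext} and approximate by Theorem~\ref{approx}. We get a
Chebyshev embedding \(\phi_{k+1}\) near a larger box \(Q_{k+1}\), equal to \(\phi_k\) on
\(Q_k\), such that both \(Q_{k+1}\) and \(\phi_{k+1}(Q_{k+1})\) contain \([-k,k]^n\).
Together the \(\phi_k\) define a smooth bijective local diffeomorphism.
\end{proof}

\begin{corollary}
Hyperbolic space \(\HH^n\), and more generally every complete simply connected
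\(n\)-manifold of nonpositive curvature, has a smooth global Chebyshev net if \(n\geq4\).
\end{corollary}

\begin{Remark}
Theorem~\ref{main} is false for \(n=2\), by \cite{Haz80}. Our proof does not cover
\(n=3\), because Proposition~\ref{Popen} needs two directions besides \(x_1\) and \(t\).
Nor does the corollary produce an isometric immersion \(\HH^n\to\R^{2n-1}\), since
Moore's asymptotic nets satisfy further equations. It shows that for \(n\geq4\) the
Chebyshev property alone cannot exclude such an immersion.
\end{Remark}

\appendix
\section{Goursat problems}\label{appA}
Here we prove the first three lemmas of section~\ref{flows}. The methods are classical:
Picard iteration and the expansions of geometric optics, cf.\ \cite{Lax57}. We put the
lower corner of the box at the origin.

\begin{proof}[Proof of Lemma~\ref{Lvolt}]
For \(\Lambda\geq1\) use the equivalent norm
\begin{equation}\label{weight}
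\sum_{\alpha\leq\rr}\Lambda^{-|\alpha|}\sup e^{-\Lambda\sum x_j}|\partial^\alpha u| .
\end{equation}
Multiplication by a \(C^\rr\) function is bounded uniformly in \(\Lambda\), while each
\(I_j\) has norm \(O(1/\Lambda)\). So for large \(\Lambda\) the linearization of
(\ref{volt}) differs from the identity by at most \(1/2\). This gives (a), by the inverse
function theorem.

The same estimate with \(\rr=0\) gives uniqueness. It also shows that Picard iteration,
started from a smooth function near the solution, converges uniformly. When the
iteration is differentiated, the highest derivative enters linearly and under an
integral sign. By induction on the order, the derivatives converge too. A variable
\(\theta\) is treated as one more variable, without a weight.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{Ltwo}]
Insert a series \(\sum_{l\geq0} N^{-l}p^l\) into (\ref{fast}), and let \(F_{j,l}\) be the
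coefficient of \(N^{-l}\) in \(F_j\). We need
\[
\partial_jp^l_j=F_{j,l}\quad(j\notin R),\qquad
\partial_\theta p_j^{l+1}=F_{j,l}-\partial_jp_j^l\quad(j\in R).
\]
The second equation can be solved when its right side has mean zero, and it then
determines \(p_j^{l+1}-\av{p_j^{l+1}}\). For \(l=0\) this condition and the first
equation are (\ref{limit}). For \(l\geq1\) they form a linear Volterra system for the
\(p^l_j\), \(j\notin R\), and the \(\av{p_j^l}\), \(j\in R\), which we solve with zero data.
Truncation at order \(k+1\) leaves an error \(O(N^{-k-1})\) in \(C^k\).

Let \(I_j^N\) be integration along \(\partial_j+N\partial_\theta\) from \(x_j=0\). It
commutes with \(\partial_\theta\) and with \(\partial_i\) for \(i\neq j\), and
\(\partial_jI_j^Nu=u-N\partial_\theta I_j^Nu\). In (\ref{weight}) take all derivatives of
total order at most \(k\), with the factor \((N\Lambda)^{-1}\) for each \(x\)-derivative and
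\(\Lambda^{-1}\) for each \(\theta\)-derivative. Then \(I_j\) and \(I_j^N\) have norm
\(O(1/\Lambda)\), uniformly in \(N\geq1\). So the proof of Lemma~\ref{Lvolt} applies with
constants independent of \(N\). It gives an exact solution with the data of the
truncated series, within \(O(N^{-k-1})\) in this norm, and hence within \(O(N^{-1})\) in
\(C^k\).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{Lspeed}]
For a nonempty \(B\subset\{1,\ldots,n\}\), let \(Q_B\) be the face on which \(x_j=0\) for
all \(j\notin B\). Write \(\partial^B=\prod_{j\in B}\partial_j\) and
\(e_B=\sum_{j\in B}e_j\). We look for
\[
\phi=\phi^0+\sum_BI_BY_B,\qquad
Y_B=\sum_{l\in B}y_{B,l}\,\partial_l\phi^0|_{Q_B},\qquad
y_{B,l}\in C^{\rr-e_B}(Q_B).
\]
By repeated integration, the equations \(|\partial_i\phi|^2=\sigma_i\) are equivalent to
\begin{equation}\label{faces}
\partial^{B\setminus\{i\}}\bigl(|\partial_i\phi|^2-\sigma_i\bigr)=0
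\quad\mbox{on }Q_B,\qquad i\in B .
\end{equation}
The left sides define a smooth map from a neighbourhood of \(0\) in the space of the
\(y_{B,l}\) into the same space. Its linearization at \(0\) is
\[
2\sum_{l\in B}g(\partial_i\phi^0,\partial_l\phi^0)\,y_{B,l}+\cdots .
\]
Each omitted term contains either an integral of \(Y_B\), or some \(Y_A\) with
\(A\subsetneq B\). The coefficients are bounded in \(C^{\rr-e_B}\) in terms of \(M\).
By induction on \(|B|\) and Lemma~\ref{Lvolt}, the linearization has an inverse bounded
in terms of \(M\). The inverse function theorem gives \(\phi\) and the estimate.

Solving (\ref{faces}) for the undifferentiated, unintegrated \(y_{B,l}\) turns it into a
Volterra equation on \(Q_B\). This equation is smooth once the unknowns on the smaller
faces are. Smoothness and the last assertion follow by induction from
Lemma~\ref{Lvolt}(b).
\end{proof}

\section{Open sets of means}\label{appB}
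\begin{proof}[Proof of Proposition~\ref{Popen}]
The variables \(x_j\), \(j\notin J\), enter only as parameters, and we suppress them. The
components \(p_j\), \(j\notin J\), are prescribed. Write \(z=x_3\), say \(0\leq z\leq1\),
and write \(y\) for the other variables with index in \(J\). Put \(\mu=k+1\).

\medskip\noindent{\em Step 1: a reference family.}
For a linear system \(\partial_jp_j=\sum c_{jl}p_l\), smooth data can produce any value
at a given point. Indeed, let the datum of \(p_j\) be a narrow bump of height one around
the projection of the point, and let the other data vanish. As the width tends to zero,
\(p_l\to0\) uniformly for \(l\neq j\), while \(p_j\) at the point tends to a positive
number. By the implicit function theorem, small smooth changes of the data of \(V\) can
therefore move the \(p_j\), \(j\in J\), at a given point to any nearby values.

With \(\ell_j=\sum_l\gamma^{jl}p_l\) we have
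\[
\NN_{23}=\frac{\partial^2\NN}{\partial p_2\partial p_3}
=-\frac{\gamma^{23}\NN^2+\ell_2\ell_3}{\NN^3}.
\]
The numerator is a nonzero polynomial in \((p_2,p_3)\), because the quadratic part of
\(\ell_2\ell_3\) is indefinite and that of \(\NN^2\) is definite. So for each point there
is a smooth \(J\)-admissible unit field \(V^i\), as close to \(V\) as we like, with
\(\NN_{23}\neq0\) at that point.

For \(0\leq a\leq1\), let \(V^{i,a}\) be the \(J\)-admissible unit field obtained from
\(V^i\) by adding \(\rho^i_j(y)\,(z-a)_+^\mu\) to the datum of \(p_j\), for
\(j\in J\setminus\{3\}\). The \(\rho^i_j\) are small smooth functions. This field equals
\(V^i\) for \(z\leq a\). For \(z\geq a\) it solves a smooth Goursat problem, so it is smooth
in \((y,z,a)\) on each side of \(z=a\). It is \(C^{\mu-1}\) across \(z=a\).

Let \([u]\) denote the jump of \(\partial_z^\mu u\) at \(z=a\), regarded as a function of
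\((y,z)\). For \(V^{i,a}\) we have \([p_3]=0\), since \(\partial_zp_3\) is \(C^{\mu-1}\). The
other \([p_j]\) solve a linear system in \(y\), with coefficients determined by \(V^i\) and
with data \(\mu!\,\rho^i_j\). By the remark above, we can choose the \(\rho^i_j\) so that
the smooth function
\[
c_i=\sum_{j\in J\setminus\{3\}}\NN_{j3}(V^i)\,[p_j]
\]
is nonzero at the given point. By compactness, finitely many indices \(i\) give
\begin{equation}\label{nondeg}
\sum_ic_i^2>0
\end{equation}
at all points and for all values of the parameters.

Let \(\omega=(i,a,\pm)\), with the uniform probability measure, and let \(\av{\cdot}\) now
denote the mean in \(\omega\). The {\em reference family} is \(V^{i,a}\) for the sign \(+\)
and \(V^i\) for the sign \(-\). We may assume that it is uniformly \(\eta/2\)-close to
\(V\). Define \(V+Z\) as its mean. This is smooth, as one sees by splitting the integral
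at \(a=z\).

\medskip\noindent{\em Step 2: the equation for the mean.}
In the following spaces all functions have \(k\) continuous derivatives in each
\(y\)-variable, mixed with the stated \(z\)-derivatives.
\begin{itemize}
\item \(\mathcal D\) consists of the functions of \((y,z)\) that are continuous in \(z\).
\item \(\mathcal C\) consists of those that are \(C^{\mu+1}\) in \(z\), and
\(\mathcal C_0\subset\mathcal C\) of those that are \(O(z^{\mu+1})\).
\item \(\mathcal B\) consists of the functions of \((y,z,\omega)\) whose \(z\)-derivatives
are continuous up to order \(\mu-1\), and continuous on each closed side of \(z=a\) up to
order \(\mu+1\).
\end{itemize}
The map \(\partial_z^{\mu+1}:\mathcal C_0\to\mathcal D\) is an isomorphism. Taking the
mean is a bounded map \(\mathcal B\to\mathcal C\), because
\begin{equation}\label{jump}
\partial_z^{\mu+1}\int_0^1u\,da=[u]+\int_0^1\partial_z^{\mu+1}u\,da .
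\end{equation}
With the weights of (\ref{weight}), the mean and the multiplications are uniformly
bounded on \(\mathcal B\), and each \(I_j\) has norm \(O(1/\Lambda)\). So the proof of
Lemma~\ref{Lvolt}(a) applies in \(\mathcal B\).

Let \(\beta\in\mathcal D\) be small. Let \(f^\omega\) be the data of the reference family
minus their mean, with \(\pm c_i(y,a)\beta(y,a)\) added to the datum of \(p_3\). Then
\(\av{f^\omega}=0\). With the coefficients of \(h'\), solve in \(\mathcal B\)
\begin{equation}\label{family}
p_j^\omega=p_j^W+f_j^\omega
+I_jL_j\bigl(p^\omega-p^W,\ \NN(p^\omega)-\av{\NN(p^\omega)}\bigr),\qquad j\in J,
\end{equation}
where \(p_j^\omega=p_j^W\) for \(j\notin J\). The reference family solves this at
\((\beta,h',W)=(0,h,V+Z)\). So there is a solution nearby, which depends smoothly on
\(\beta\), on the coefficients and on \(W\). Taking means in (\ref{family}) gives a
homogeneous linear equation, so \(\av{p^\omega}=p^W\). Put
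\[
\Psi(\beta)=\av{\NN(p^\omega)}-q^W\in\mathcal C .
\]
Wherever \(\Psi=0\), the unit fields \(U_\omega=(p^\omega,\NN(p^\omega))\) have mean \(W\),
and (\ref{family}) says that \(U_\omega-W\) is \(J\)-admissible. It remains to solve
\(\Psi=0\) on \(P'\).

\medskip\noindent{\em Step 3: the linearization.}
We claim that the derivative \(T\) of \(\Psi\) in \(\beta\), at the reference point, is an
isomorphism \(\mathcal D\to\mathcal C_0\). Let \(\dot p\) solve
\[
\dot p_j=\pm\delta_{j3}\,c_i\beta+I_jL_j(\dot p,\NN'\dot p),
\]
with \(\NN'\) evaluated on the reference family, and put \(T_0\beta=\av{\NN'\dot p}\). The
mean inside (\ref{family}) contributes a further term, so that \(T=T_0+\mathcal KT\).
Here \(\mathcal Ke=\av{\NN'v}\), where \(v_j=I_jL_j(v,\NN'v-e)\). The operator
\(\mathcal K\) has weighted norm \(O(1/\Lambda)\) on \(\mathcal C\) and preserves
\(\mathcal C_0\). So it is enough to prove the claim for \(T_0\).

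Let \(u_i(y,z,a)\) be the sum of \(\NN'\dot p\) over the two signs. For \(z\leq a\) the two
reference fields agree and the two data are opposite, so \(u_i=0\). Hence
\(T_0\beta\in\mathcal C_0\). By (\ref{jump}), \(\partial_z^{\mu+1}T_0\beta\) is a positive
constant times
\begin{equation}\label{T0}
\sum_i\Bigl([u_i]+\int_0^z\partial_z^{\mu+1}u_i\,da\Bigr).
\end{equation}
We estimate this in the norm (\ref{weight}) on \(\mathcal D\).

For fixed \(a\), the solution \(\dot p\) depends only on \(\beta(\cdot,a)\). Use the proof
of Lemma~\ref{Lvolt} with the exponent \(\Lambda\) in \(y\) and a fixed exponent in \(z\).
It shows that \(\dot p\) and its \(z\)-derivatives up to order \(\mu+1\) are bounded by a
constant times \(\beta(\cdot,a)\) in the \(y\)-weighted norm, uniformly for large
\(\Lambda\). So the integral in (\ref{T0}) is an operator of norm \(O(1/\Lambda)\), and so
is every term that contains some \(I_j\) with \(j\neq3\).

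Only the sign \(+\) contributes to the jump, and
\[
[u_i]=\NN''([p],\dot p)+\NN'[\dot p].
\]
We have \([\dot p_3]=0\). For \(j\neq3\), both \(\dot p_j\) and \([\dot p_j]\) contain
\(I_j\). Up to such terms, \(\dot p_3\) solves a scalar linear differential equation in
\(z\). Its value at \(z=a\) is therefore \(w_ic_i\beta\), where \(w_i\) is a smooth positive
exponential factor. Thus (\ref{T0}) equals
\[
\Bigl(\sum_iw_ic_i^2\Bigr)\beta
\]
plus an operator of norm \(O(1/\Lambda)\) applied to \(\beta\). By (\ref{nondeg}) it is
invertible, which proves the claim.

\medskip\noindent{\em Step 4: conclusion.}
Let \(\chi(z)\) be smooth, equal to \(0\) near \(z=0\) and to \(1\) on \(P'\). Consider
\[
\beta=T^{-1}\bigl(\chi\,(T\beta-\Psi(\beta))\bigr).
\]
At the reference point the right side and its derivative in \(\beta\) vanish. So there
is a small solution whenever \((h',W)\) is close enough to \((h,V+Z)\) in
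\(\|\cdot\|_{J,k+2}\), and it satisfies \(\Psi=0\) on \(P'\). Elements of \(\mathcal B\) are
continuous families of \(C^{\mathbf{k}}\) functions. The implicit function theorem gives
smooth dependence on the suppressed variables, continuous dependence on the other
parameters, and a uniform \(\eps\).
\end{proof}

\end{document}
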